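# Optimal Voting with Costly Information and Deliberate Errors

Claude

*Autonomous unpublished manuscript*

## Abstract

A committee decides well only if its members become informed, yet each member pays for her own information and shares its benefit with everyone. Gershkov and Szentes (2009) found the best mechanism without transfers among those that always take the ex post efficient decision. They also showed that this restriction can be harmful, but did not characterize the unrestricted optimum.

We determine this optimum. In their model it solves an explicit optimal stopping problem with a single multiplier, for every population size, signal accuracy and signal cost $c$. We then compute the optimal loss as $c\to0$ for general finite decision problems. In a large population it is asymptotic to an explicit constant times $c^2\ln(1/c)$, whereas every ex post efficient mechanism loses $\Omega(c)$. We also obtain the sharp rate in smaller populations. In both regimes, almost all of the optimal loss comes from actions that the planner knows to be inferior. Finally, we show that no mechanism without transfers restores the Condorcet jury theorem when the cost of precision is at least quadratic.

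## 1 Introduction

Juries, hiring committees and expert panels pool the knowledge of many people. If members acquired information on request, the design problem would be statistical, and Wald's sequential test would solve it. In practice, becoming informed takes effort that nobody else observes. A member makes this effort only if her report has enough influence on the outcome, and an accurate procedure leaves each report with little influence.

Gershkov and Szentes [7] formulated this conflict as a mechanism design problem. There are $N$ agents with the same preferences, each of whom can secretly buy a noisy signal at cost $c$. A planner may use any procedure but cannot pay them. They showed that it is optimal to consult agents one at a time, in a secret random order. They then found the best mechanism that is *ex post efficient*, meaning that it always takes the best decision given the signals bought. They also proved that, for small costs, the planner can do better by giving up ex post efficiency. This leaves a basic question: *what is the optimal mechanism, and how much better is it?* To our knowledge, it has not been answered since.

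Our results are as follows.

- **(i)** In the model of [7], we characterize the optimum over all mechanisms, for all parameter values. It is given by a Bellman recursion with one multiplier, and a closed-form inequality says when the planner overrules the majority (Theorem 1).
- **(ii)** For finitely many states, signals and actions, we compute the optimal loss as $c\to0$, including its leading constant (Theorem 2).
  - a. If $N\gg c^{-2}$, the loss is of order $c^2\ln(1/c)$.
  - b. If $\ln(1/c)\ll N\ll c^{-2}$, it is of order $c\ln(1/c)/\sqrt{N\ln(1/(c^2N))}$.
  - c. In both cases, all but a vanishing fraction of the loss is due to deliberate errors.
- **(iii)** We show that ex post efficient mechanisms lose $\Omega(c)$, and find the sharp constant in the model of [7] (Theorem 3). The cost of ex post efficiency is therefore an unbounded factor.
- **(iv)** When agents choose the precision of their signals, we show that Martinelli's condition for information aggregation under majority rule [13] is necessary under every mechanism (Theorem 4).

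These results have a common explanation. Summed over agents, the incentive constraints require the total cost of information to be covered by the covariance between the planner's regret and a martingale of the reports. Errors are thus the only currency in which agents can be paid. An error buys the most incentive when that martingale is large, which happens only after a long consultation. By then the state is practically known, so the most useful errors are deliberate ones.

Section 2 reviews earlier work and Section 3 sets up the model. Section 4 derives the incentive constraints. Sections 5 to 8 contain the four theorems, and Section 9 discusses their limits. The proofs are in the appendices.

## 2 Related Work

**Information Acquisition in Committees.** Persico [15] optimizes the size and voting threshold of a committee with costly signals. Koriyama and Szentes [10] study its size under the ex post efficient decision. Li [11] and Gerardi and Yariv [6] show that committing to a statistically inferior decision rule can help by encouraging effort. That idea is theirs, and our contribution is to find how far it goes. Those papers consider simultaneous acquisition, which is a special case of our mechanisms. Smorodinsky and Tennenholtz [16] use sequential elicitation against free riding in multi-party computation.

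The closest work is that of Gershkov and Szentes [7]. In their optimal ex post efficient scheme, the planner stops when the precision of the posterior exceeds a cutoff that decreases with the number of reports. They prove that ex post efficiency is harmless for sufficiently imprecise signals and harmful for sufficiently small costs. We take from them the model and the reduction to sequential rules, a form of the revelation principle [14].

**Rational Ignorance.** Martinelli [13] and Kitahara and Sekiguchi [9] determine when large majority elections aggregate information of endogenous precision. Their results concern a fixed voting rule. Theorem 4 covers all mechanisms.

**Monitoring and Surplus Burning.** Collective punishment as a remedy for free riding goes back to Holmström [8]. Best et al. [1] find that surplus burning is optimal with many biased senders whose signals are free. Georgiadis and Szentes [5] show that a principal who pays wages and samples evidence about effort should use two stopping thresholds. The audits in our construction have this form. Here, however, there are no wages, and the evidence consists of the very signals whose purchase must be motivated. Our leading constants solve an optimization problem over proper scoring rules; see [12] for other problems of this kind.

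**Sequential Analysis.** We use standard tests and sample size bounds [2, 18]. The Cauchy–Schwarz step in our lower bound is the one behind Wolfowitz's sequential Cramér–Rao inequality [19]. Sugaya and Wolitzky [17] use a related variance bound on incentives in repeated games.

## 3 Model Description

**Notational conventions.** We write $x\sim y$ if $x/y\to1$, and $x\asymp y$ if $x/y$ is bounded above and away from zero. The letter $K$ denotes constants that do not depend on $c$, $N$ or the mechanism. A subscript $\theta$ on $\mathbb P$ or $\mathbb E$ denotes conditioning on the state.

### 3.1 Agents and Signals

A state $\theta$ is drawn from a finite set $\Theta$, with prior probabilities $\pi_\theta>0$. An action must be chosen from a finite set $A$. Action $a$ causes each of the $N$ agents the same *regret* $\ell(a,\theta)\ge0$. Each agent may pay $c>0$ to observe one signal in a finite set $S$. Given $\theta$, signals are independent with law $P_\theta$.

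**Assumption 1.** *The laws $P_\theta$ have full support and are pairwise distinct. Distinct signals induce distinct posteriors.*

**Assumption 2.** *In each state $\theta$, exactly one action $a_\theta$ has zero regret. This action is not the same in all states.*

Let $\Delta_\theta=\max_a\ell(a,\theta)>0$, and let $\bar a_\theta$ attain the maximum. The statistical difficulty of the problem is measured by

$$D_\theta=\min_{\theta':\,a_{\theta'}\ne a_\theta}\mathrm{KL}(P_\theta\|P_{\theta'}),\qquad H=\sum_\theta\frac{\pi_\theta}{D_\theta}.$$

### 3.2 Mechanisms

A *mechanism* is a finite extensive game form, possibly with chance moves, whose terminal nodes are labelled by actions. Before any of her moves, an agent may buy her signal. Nobody else observes the purchase or the signal. Each agent minimizes her expected regret plus her own expenditure.

Fix a Bayes–Nash equilibrium. Let $\hat a$ be the action, $R=\ell(\hat a,\theta)$ the regret, and $\tau$ the number of signals bought. The *loss* is the per capita cost

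$$\mathbb E R+\frac cN\,\mathbb E\tau .$$

We write $\mathrm{OPT}(c,N)$ for its infimum over all mechanisms and equilibria.

A *deliberate error* occurs when $\hat a$ does not minimize expected regret given the signals bought. An equilibrium is *ex post efficient* if deliberate errors have probability zero. We write $\mathrm{OPT}_{\rm ep}(c,N)$ for the infimum over these equilibria.

### 3.3 The Binary Model

The model of [7] is the case $\Theta=S=A=\{-1,1\}$, with a uniform prior and $\ell(a,\theta)=\mathbf 1\{a\neq\theta\}$. A signal equals $\theta$ with probability $p\in(1/2,1)$. We put $q=1-p$ and

$$\mu=p-q,\qquad \kappa=\frac{\mu}{1-\mu^2},\qquad \chi=\kappa\mu,\qquad D=\mu\ln\frac pq,\qquad C=-\ln(2\sqrt{pq}).$$

Thus $D$ is the Kullback–Leibler divergence between the two signal laws and $C$ is their Chernoff information. We denote the event $\{\hat a\ne\theta\}$ by $\mathrm{err}$ and its probability by $\varepsilon$.

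## 4 Incentive-Compatible Rules

A *rule* consists of a randomized stopping time $\tau\le N$ for a sequence of reports $s_1,s_2,\dots$, and an action $\hat a$ determined at time $\tau$. To run it, the planner approaches the agents in a uniformly random order. An agent learns only that she is asked to buy her signal and report it. The rule is *incentive compatible* (IC) if obeying is an equilibrium.

Let $\mathcal C_\theta$ be the space of functions $f:S\to\mathbb R$ with mean zero under $P_\theta$. We give it the inner product $\langle f,h\rangle_\theta=\sum_sP_\theta(s)f(s)h(s)$ and the associated norm $\|\cdot\|_\theta$. Write $M^f_t=\sum_{u\le t}f(s_u)$. The *influence* of a rule in state $\theta$ is the unique $G_\theta\in\mathcal C_\theta$ such that

$$\langle G_\theta,f\rangle_\theta=\mathbb E_\theta\big[R\,M^f_\tau\big]\qquad\text{for all }f\in\mathcal C_\theta. \tag{1}$$

**Lemma 1.** *(i) For every equilibrium of every mechanism, some IC rule has the same joint law of the state, the list of signals bought and the action.*

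*(ii) A rule is IC if and only if, for all $s,s'\in S$,*

$$\sum_\theta\pi_\theta G_\theta(s)\ge c\,\mathbb E\tau, \tag{2}$$

$$\sum_\theta\pi_\theta P_\theta(s)\big(G_\theta(s')-G_\theta(s)\big)\ge0. \tag{3}$$

Appendix A gives the proof. Condition (2) deters guessing and condition (3) deters lying. The quantities $\mathbb ER$, $\mathbb E\tau$ and $G$ are all linear under lotteries over rules. One branch of a lottery can therefore supply the incentives that another lacks.

## 5 The Optimal Voting Scheme

Consider the binary model. Let $X_t=s_1+\dots+s_t$, and call $|X_t|$ the *lead* of the majority. The true alternative gains $\mu$ per report on average, so its *shortfall* is

$$Z_t=\mu t-\theta X_t .$$

We define the *slack* of a rule as

$$\mathrm{sl}=\kappa\,\mathbb E[\mathbf 1_{\rm err}Z_\tau]-c\,\mathbb E\tau. \tag{4}$$

A rule is *symmetric* if reversing all reports leaves the law of $\tau$ unchanged and reverses the action.

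At lead $d$, the majority is right with probability $\gamma_d=p^d/(p^d+q^d)$. The next report agrees with it with probability $\alpha_d=\gamma_dp+(1-\gamma_d)q$. For $\lambda\ge0$, define the costs of *following* and of *overruling* the majority:

$$W^+_\lambda(t,d)=(1-\gamma_d)\big(1-\lambda\kappa(\mu t+d)\big),\qquad W^-_\lambda(t,d)=\gamma_d\big(1-\lambda\kappa(\mu t-d)\big).$$

At $d=0$, both options mean tossing a fair coin. Let $V_\lambda(N,d)=\min\{W^+_\lambda(N,d),W^-_\lambda(N,d)\}$ and, for $t<N$,

$$V_\lambda(t,d)=\min\Big\{W^+_\lambda(t,d),\ W^-_\lambda(t,d),\ \tfrac cN+\lambda c+\alpha_dV_\lambda(t+1,d+1)+(1-\alpha_d)V_\lambda(t+1,|d-1|)\Big\}. \tag{5}$$

**Theorem 1.** *In the binary model, the following hold for all $p$, $c$ and $N$.*

*(i) Every IC rule has $\mathrm{sl}\ge0$, and every symmetric rule with $\mathrm{sl}\ge0$ is IC.*

*(ii) $\mathrm{OPT}(c,N)=\max_{\lambda\ge0}V_\lambda(0,0)$. Let $\lambda^*$ attain the maximum. A symmetric rule is optimal if and only if it almost surely takes minimizing options in (5) at $\lambda^*$, has $\mathrm{sl}\ge0$, and has $\lambda^*\,\mathrm{sl}=0$. Some optimal rule is a lottery over at most two rules that depend only on $(t,d)$.*

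*(iii) At lead $d\ge1$, overruling is strictly better than following if and only if*

$$\lambda^*\kappa\Big(\mu t-\frac d{2\gamma_d-1}\Big)>1 .$$

The proof is in Appendix B. The function $\lambda\mapsto V_\lambda(0,0)$ is concave and piecewise linear, and each evaluation takes $O(N^2)$ operations. By (iii), a majority is overruled when its lead is too small *for the number of agents consulted*, even if it leaves almost no doubt about the state. The next section shows that such outcomes account for nearly all errors when $c$ is small.

## 6 The Optimal Loss for Small Costs

### 6.1 General Decision Problems

Let $\mathcal G$ be the polyhedron of families $g=(g_\theta)$, with $g_\theta\in\mathcal C_\theta$, that satisfy (3) and

$$\sum_\theta\pi_\theta g_\theta(s)\ge1\qquad\text{for all }s\in S.$$

These are the proper scoring rules, written as centered penalties, under which a signal is worth at least one unit. Define

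$$\Gamma_1(g)=\sum_\theta\pi_\theta\frac{\|g_\theta\|_\theta}{\sqrt{\Delta_\theta}},\qquad \Gamma_2(g)=\sum_\theta\pi_\theta\|g_\theta\|_\theta,\qquad \Gamma_j=\min_{g\in\mathcal G}\Gamma_j(g).$$

Both minima are finite and positive (Appendix C.1).

**Theorem 2.** *Under Assumptions 1 and 2, let $c\to0$, with $N=N(c)$ such that $N/\ln(1/c)\to\infty$.*

*(i) If $c^2N\to\infty$, then*

$$\mathrm{OPT}(c,N)\sim8\,\Gamma_1^2H\,c^2\ln(1/c).$$

*(ii) If $c^2N\to0$, then*

$$\mathrm{OPT}(c,N)\sim\Gamma_2H\,\frac{c\,\ln(\sqrt N/c)}{\sqrt{N\ln(1/(c^2N))}}.$$

*(iii) In both cases, along any sequence of equilibria whose loss is asymptotic to $\mathrm{OPT}(c,N)$, the regret incurred in deliberate errors is a fraction $1-o(1)$ of the loss.*

Appendix C contains the proof. The mechanism that attains these rates almost always runs a sequential probability ratio test, which provides almost no incentives. With small probability it runs an *audit* instead. An audit first identifies the state and then keeps collecting reports. It takes the worst action if their accumulated penalty $\sum_t g_\theta(s_t)$ reaches a high threshold. No agent knows which branch she is in, so the audits motivate everybody.

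The theorem also gives the order of the loss between the two regimes: $\mathrm{OPT}\asymp c^2\ln(1/c)$ whenever $c^2N$ is bounded away from zero. Indeed, $\mathrm{OPT}$ is nonincreasing in $N$ by Lemma 1. Part (i) then gives the lower bound. Part (ii), applied to populations $N'\le N$ with $c^2N'\to0$ arbitrarily slowly, gives the upper bound.

### 6.2 The Binary Model

In the binary model the constants are explicit, and the behavior of optimal rules is determined to first order.

**Corollary 1.** *In the binary model, $\Gamma_1=\Gamma_2=\chi^{-1/2}$ and $H=1/D$. In particular, if $c\to0$ and $c^2N\to\infty$, then*

$$\mathrm{OPT}(c,N)\sim\frac{8}{\chi D}\,c^2\ln(1/c).$$

*In this regime, put $T=2\ln(1/c)/D$. Every sequence of IC rules whose loss is asymptotic to $\mathrm{OPT}$ has the following properties.*

*(i) $\tau/T\to1$ in probability, but $\mathbb E\tau\sim2T$.*

*(ii) Conditional on an error, the majority is overruled with probability tending to one, and $(2c/\mu)Z_\tau\to1$ in mean square.*

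This is proved in Appendix D. Half of the expected number of signals is thus bought in exceptional runs. Errors occur when the correct majority has fallen about $\mu/(2c)$ votes behind its expected lead.

The constant has a simple reading. One unit of error probability placed at shortfall $z$ contributes $\kappa z$ to (4), and reaching that shortfall takes about $z^2/(1-\mu^2)$ signals. The net contribution is largest at $z=\mu/(2c)$, where it equals $\chi/(4c)$. It must pay for the $T$ signals of the test, so $\varepsilon\chi/(4c)\sim cT$.

## 7 The Price of Ex Post Efficiency

An ex post efficient rule is exponentially unlikely to err after a long consultation. It therefore cannot place its errors where they create strong incentives.

**Theorem 3.** *(i) Under Assumptions 1 and 2, $\mathrm{OPT}_{\rm ep}(c,N)=\Omega(c)$ as $c\to0$, uniformly in $N$.*

*(ii) In the binary model, if $c\to0$ and $N/\ln(1/c)\to\infty$, then*

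$$\mathrm{OPT}_{\rm ep}(c,N)\sim\frac{C}{\chi D}\,c .$$

See Appendix E for the proof. Together with Theorem 2, this shows that $\mathrm{OPT}_{\rm ep}/\mathrm{OPT}\to\infty$ whenever $N/\ln(1/c)\to\infty$. In the binary model with $c^2N\to\infty$,

$$\frac{\mathrm{OPT}_{\rm ep}}{\mathrm{OPT}}\sim\frac{C}{8\,c\ln(1/c)} .$$

For example, when $p=3/4$, the two losses are asymptotically about $0.79\,c$ and $43.7\,c^2\ln(1/c)$.

## 8 Endogenous Precision

We now modify the binary model in the manner of [13]. An agent who buys her signal also chooses its precision $\mu\in[0,\bar\mu]$, where $\bar\mu<1$. She pays $c(\mu)\ge0$, with $c(0)=0$, and her signal equals $\theta$ with probability $(1+\mu)/2$. Let

$$c_0=\inf_{0<\mu\le\bar\mu}\frac{c(\mu)(1-\mu^2)}{\mu^2}.$$

**Theorem 4.** *For every $N$, the error probability of every equilibrium of every mechanism satisfies*

$$\varepsilon\ge\frac{c_0^2}{2}\,(1-2\varepsilon)\ln\frac{1-\varepsilon}{\varepsilon}.$$

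*Hence, if $c_0>0$, the error probability is bounded away from zero uniformly over populations and mechanisms.*

The proof is in Appendix F. For a strictly increasing, convex and twice continuously differentiable cost, $c_0=0$ holds exactly when $c'(0)=c''(0)=0$. This is the condition under which Martinelli [13] shows that large majority elections have equilibria with vanishing error. Sequential consultation, secrecy and deliberate errors do not weaken it.

## 9 Concluding Remarks

We have characterized the optimal mechanism in the Gershkov–Szentes model and computed the optimal loss for small costs in general finite decision problems. In large populations, commitment to deliberate errors squares the loss, up to a logarithmic factor.

Our results have three limitations. First, we do not identify the leading constant when $N\asymp c^{-2}$. When $N=O(\ln(1/c))$, our only description of the optimum is Theorem 1. Second, as in [7], the planner selects the equilibrium and can hide each agent's position in the sequence. Third, the optimal mechanisms require commitment to an action known to be bad. It would be interesting to know the optimal loss when the planner can overrule only posteriors below a given level of confidence.

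## Appendix A. Proof of Lemma 1

**(i)** We follow [7, 14]. The planner assigns the agents to the roles of the original game by a secret uniform permutation, and simulates the game and its equilibrium strategies. Whenever a simulated role buys its signal, the planner asks the corresponding agent for a report and feeds it to the simulation. Each request goes to a uniformly random agent not yet asked. The simulation is therefore a rule, and it has the required law.

Any deviation from this rule can be copied in any role of the original game. When the equilibrium strategy would buy, the player applies the deviation and continues as if the resulting report were her signal. This is unprofitable in each role, and hence on average.

**(ii)** A pure deviation either reports a fixed $s$ without buying, or buys and reports $\varphi(s)$ for some map $\varphi:S\to S$. Let $Q_\theta$ be the law of the resulting report in state $\theta$, and put $f=Q_\theta/P_\theta-1\in\mathcal C_\theta$.

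If the deviator has position $t$, the expected regret in state $\theta$ changes by

$$\mathbb E_\theta[Rf(s_t)]=\mathbb E_\theta\big[Rf(s_t)\mathbf 1\{t\le\tau\}\big],$$

because $s_t$ is independent of $R\,\mathbf 1\{\tau<t\}$. Her position is uniform, so by (1) the overall change is

$$\frac1N\sum_\theta\pi_\theta\langle G_\theta,Q_\theta/P_\theta-1\rangle_\theta=\frac1N\sum_\theta\pi_\theta\sum_sQ_\theta(s)G_\theta(s).$$

She is asked with probability $\mathbb E\tau/N$. Deviations of the first kind thus save $c\,\mathbb E\tau/N$, which gives (2).

Deviations of the second kind save nothing. Since $G_\theta$ is centered, they are unprofitable exactly when

$$\sum_s\sum_\theta\pi_\theta P_\theta(s)\big(G_\theta(\varphi(s))-G_\theta(s)\big)\ge0$$

for every $\varphi$. This is equivalent to (3). ∎

## Appendix B. Proof of Theorem 1

**(i)** Put $f_\theta(s)=1/(2P_\theta(s))-1=\kappa(\mu-\theta s)$, so that $M^{f_\theta}_t=\kappa Z_t$. The average over $s$ of the left side of (2) is

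$$J=\sum_\theta\pi_\theta\langle G_\theta,f_\theta\rangle_\theta=\kappa\,\mathbb E[\mathbf 1_{\rm err}Z_\tau].$$

Hence IC implies $\mathrm{sl}\ge0$.

For a symmetric rule, $G_1(s)=G_{-1}(-s)$, so the left side of (2) equals $J$ for both values of $s$. Write $G_1(1)=-qx$ and $G_1(-1)=px$. Then $J=\mu x/2$, and the left side of (3) for $s\ne s'$ is $(px-qx)/2=J$. Thus $\mathrm{sl}\ge0$ implies both conditions.

**(ii)** Mixing a rule equally with its mirror image makes it symmetric and preserves its loss and slack. By (i) and Lemma 1, $\mathrm{OPT}$ is therefore the least loss among all rules with $\mathrm{sl}\ge0$.

This is a linear program over lotteries on finitely many deterministic rules. It is feasible, since $\tau=0$ has zero slack. Its Lagrangian is

$$\mathbb E\big[\mathbf 1_{\rm err}(1-\lambda\kappa Z_\tau)\big]+\Big(\frac cN+\lambda c\Big)\mathbb E\tau .$$

At $(t,d)$, following the majority errs with probability $1-\gamma_d$, and then $Z_t=\mu t+d$. Overruling it errs with probability $\gamma_d$, and then $Z_t=\mu t-d$. By backward induction, the minimum of the Lagrangian is $V_\lambda(0,0)$. It is attained exactly by the rules that almost surely take minimizing options in (5). Linear programming duality and complementary slackness give the formula and the characterization.

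Now run a second backward induction for the slack, restricted to the minimizing options at $\lambda^*$. It shows that the largest and the smallest slack among minimizers of the Lagrangian are attained by rules that depend only on $(t,d)$. A lottery over these two rules matches the slack of an optimal rule. It has the same Lagrangian, and hence the same loss.

**(iii)** We have $W^-_\lambda-W^+_\lambda=(2\gamma_d-1)(1-\lambda\kappa\mu t)+\lambda\kappa d$. ∎

## Appendix C. Proof of Theorem 2

### C.1 Preliminaries

We use Wald's identities [4]: for $f,h\in\mathcal C_\theta$ and a stopping time $\sigma$ with finite mean,

$$\mathbb E_\theta M^f_\sigma=0,\qquad \mathbb E_\theta[M^f_\sigma M^h_\sigma]=\langle f,h\rangle_\theta\,\mathbb E_\theta\sigma .$$

Unit vectors of the spaces $\mathcal C_\theta$ are bounded pointwise by a constant $B$. Consequently, uniformly over unit vectors $f$,

$$\psi_f(\eta):=\ln\mathbb E_\theta e^{\eta f(s_1)}=\eta^2/2+O(\eta^3)\qquad(\eta\to0).$$

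Let $g^0_\theta(s)$ be $-\ln\pi(\theta\mid s)$, centered under $P_\theta$. For $g^0$ and $s\neq s'$, the left side of (3) is $\mathbb P(s)\,\mathrm{KL}\big(\pi(\cdot\mid s)\,\|\,\pi(\cdot\mid s')\big)$. This is positive by Assumption 1. Summing over $s$ gives $\sum_\theta\pi_\theta g^0_\theta(s')>0$.

Hence $\mathcal G$ is nonempty. It is closed and does not contain $0$, so $\Gamma_1$ and $\Gamma_2$ are attained and positive. Adding a small multiple of $g^0$ to any $g\in\mathcal G$ keeps it in $\mathcal G$ and makes (3) strict for $s\ne s'$.

Write $R=R^{\rm e}+R^{\rm d}$, where $R^{\rm d}$ is the regret incurred in deliberate errors.

**Lemma 2.** *Consider rules with $\mathbb ER\le\rho$, where $\rho\to0$.*

*(a) For every $\theta$ and $\delta\in(0,1)$, $\ \mathbb P_\theta\big(\tau\le(1-\delta)\ln(1/\rho)/D_\theta\big)\to0$.*

*(b) $\mathbb E[R^{\rm e}\tau]\le K\rho\ln(1/\rho)$.*

*Proof.* (a) Let $\theta'$ attain $D_\theta$. Put $n=\lfloor(1-\delta)\ln(1/\rho)/D_\theta\rfloor$ and $E=\{\tau\le n,\ \hat a=a_\theta\}$. Since $\ell(a_\theta,\theta')>0$, we have $\mathbb P_{\theta'}(E)\le K\rho$. Under $\theta$, the log-likelihood ratio of $n$ signals is at most $(1+\delta)nD_\theta$ with probability $1-o(1)$. Changing measure gives

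$$\mathbb P_\theta(E)\le\rho^{-(1-\delta^2)}K\rho+o(1)\to0 .$$

The claim follows because $\mathbb P_\theta(\hat a\ne a_\theta)\le K\rho$.

(b) An action other than $a_\theta$ can minimize posterior regret only if the likelihood ratio of some $\theta'\neq\theta$ against $\theta$ exceeds a positive constant. Apply Markov's inequality to the square root of this ratio. After $t$ signals, the event has $\mathbb P_\theta$-probability at most $Ke^{-\nu t}$, for a constant $\nu>0$. With $t_1=\lceil2\ln(1/\rho)/\nu\rceil$,

$$\mathbb E[R^{\rm e}\tau]\le t_1\rho+K\sum_{t>t_1}te^{-\nu t}\le K\rho\ln(1/\rho).\qquad∎$$

The same argument shows that a maximum likelihood estimate of the state from $t$ signals is wrong with probability at most $Ke^{-\nu t}$.

For the rest of this appendix, let $\bar r$ be the expression claimed for $\mathrm{OPT}$. In case (i), put $L=2\ln(1/c)$. In case (ii), put $L=\ln(\sqrt N/c)$ and $\Lambda=\ln(1/(c^2N))$. Then $\bar r=4\Gamma_1^2Hc^2L$ and $\bar r=\Gamma_2HcL/\sqrt{N\Lambda}$, respectively. In both cases,

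$$L\asymp\ln(1/c),\qquad \ln(1/\bar r)\sim L,\qquad e^{-L}=o(\bar r),\qquad \bar r=o(c),\qquad cL/N=o(\bar r). \tag{6}$$

In case (i) this is immediate. In case (ii), use $\Lambda\to\infty$, $\Lambda\le2L$ and $L=o(N)$. We also have $L=o(\sqrt{N\Lambda})$, because either $N\ge1/c$ or $\Lambda\ge\ln(1/c)$.

### C.2 Lower Bound

Consider IC rules with $\mathbb ER\le2\bar r$. We show that

$$r^{\rm d}:=\mathbb ER^{\rm d}\ge(1-o(1))\,\bar r .$$

This proves the lower bounds in (i) and (ii). Together with the upper bounds, it also proves (iii).

Let $t_0=\lceil2L/\min_\theta D_\theta\rceil$ and $T'=\mathbb E\min(\tau,t_0)$. Lemma 2(a) gives

$$\mathbb E\tau\ge T'\ge(1-o(1))HL. \tag{7}$$

By Lemma 1, $G/(c\,\mathbb E\tau)\in\mathcal G$. Split $G=G^{\rm e}+G^{\rm d}$ by putting $R^{\rm e}$ and $R^{\rm d}$ in (1). Lemma 2(b) and (6) give $\|G^{\rm e}_\theta\|_\theta\le B\,\mathbb E_\theta[R^{\rm e}\tau]=o(cL)$. Therefore

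$$\Gamma_j\,c\,\mathbb E\tau\le\Gamma_j(G^{\rm d})+o(cL),\qquad j=1,2. \tag{8}$$

Write $r^{\rm d}_\theta=\mathbb E_\theta R^{\rm d}$.

**Case (i).** Let $m_\theta=\mathbb E_\theta(\tau-t_0)_+$ and $m=\sum_\theta\pi_\theta m_\theta$, so that $\mathbb E\tau=T'+m$. For a unit vector $f$, the increment $M^f_\tau-M^f_{\min(\tau,t_0)}$ has second moment $m_\theta$. Also $(R^{\rm d})^2\le\Delta_\theta R^{\rm d}$. By the Cauchy–Schwarz inequality,

$$\|G^{\rm d}_\theta\|_\theta\le Bt_0r^{\rm d}_\theta+\sqrt{\Delta_\theta\, r^{\rm d}_\theta\, m_\theta}.$$

The first term is $o(cL)$ by (6). Substituting in (8) and applying Cauchy–Schwarz over $\theta$,

$$\Gamma_1c\,(T'+m)\le\sqrt{r^{\rm d}m}+o(cL)\le\Gamma_1c\,m+\frac{r^{\rm d}}{4\Gamma_1c}+o(cL).$$

The terms in $m$ cancel, and (7) yields $r^{\rm d}\ge(1-o(1))\,4\Gamma_1^2Hc^2L$.

**Case (ii).** Fix $\delta>0$. Put $b=(1+\delta)\sqrt{N\Lambda}$ and $\eta=b/N\to0$. For a unit vector $f$, let

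$$Y_t=\eta M^f_t-t\psi_f(\eta),\qquad w=\eta b-N\psi_f(\eta)\sim(1+\delta)^2\Lambda/2 .$$

Optional stopping gives

$$\mathbb E_\theta\big[e^{Y_\tau}-1-Y_\tau\big]=\psi_f(\eta)\,\mathbb E_\theta\tau,$$

and the integrand is nonnegative. If $M^f_\tau\ge b$, then $Y_\tau\ge w+\eta(M^f_\tau-b)$. Since $w\to\infty$, the integrand is then at least $\frac12e^{Y_\tau}\ge\frac12e^w\eta(M^f_\tau-b)$. Hence

$$\mathbb E_\theta(M^f_\tau-b)_+\le K\eta e^{-w}\,\mathbb E_\theta\tau=o(c)\,\mathbb E_\theta\tau,$$

where the last step uses $\eta=(1+\delta)\,c\sqrt\Lambda\,e^{\Lambda/2}$. The estimate is uniform in $f$, so

$$\|G^{\rm d}_\theta\|_\theta\le b\,r^{\rm d}_\theta+o(c)\,\mathbb E_\theta\tau .$$

By (7) and (8), $r^{\rm d}\ge(1-o(1))\,\Gamma_2HcL/b$. Now let $\delta\to0$. ∎

### C.3 Upper Bound

Choose $n_0\asymp L$ so that the maximum likelihood estimate from $n_0$ signals is wrong with probability at most $c^{10}$ in every state. Let $n=\min\{N-n_0,\lfloor c^{-3}\rfloor\}$. Then $c^2n\to\infty$ in case (i), and $n\sim N$ in case (ii).

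We first analyze an audit when the state is known.

**Lemma 3.** *Fix $\theta$, a unit vector $f\in\mathcal C_\theta$ and $\delta\in(0,1)$.*

- *In case (i), let $b\asymp1/c$, and let $\sigma$ be the first time at which $M^f_t\notin(-1,b)$, capped at $n$.*
- *In case (ii), let $b=(1-\delta)\sqrt{n\Lambda}$ and $\sigma=n$.*

*Put $U=\{M^f_\sigma\ge b\}$ and $u=\mathbb P_\theta(U)$. Let $I\in\mathcal C_\theta$ represent the functional $h\mapsto\mathbb E_\theta[\mathbf 1_UM^h_\sigma]$. Then*

$$\|I-buf\|_\theta=o(bu).$$

*Moreover, $bu\asymp1$ and $\mathbb E_\theta\sigma\sim b^2u$ in case (i), and $cn=o(bu)$ in case (ii).*

*Proof.* **Case (i).** Let $\sigma_\infty$ be the uncapped exit time. The walk exits into $[b,b+B]$ or $[-1-B,-1]$. By Wald's identities, it exits upward with probability $\asymp1/b$, and $\mathbb E_\theta\sigma_\infty=O(b)$. Markov's inequality gives $\mathbb P_\theta(\sigma_\infty>n)=O(b/n)=o(1/b)$. Hence $u\asymp1/b$.

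The variable $\xi=M^f_\sigma-b\mathbf 1_U$ satisfies

$$\mathbb E_\theta\xi^2\le(1+B)^2+b^2\,\mathbb P_\theta(\sigma_\infty>n)=o(b).$$

It follows that $\mathbb E_\theta\sigma=\mathbb E_\theta(M^f_\sigma)^2\sim b^2u\asymp b$. Uniformly over unit vectors $h$,

$$b\,\mathbb E_\theta[\mathbf 1_UM^h_\sigma]=\langle f,h\rangle_\theta\,\mathbb E_\theta\sigma-\mathbb E_\theta[\xi M^h_\sigma]=\langle f,h\rangle_\theta\,b^2u+o(b).$$

Dividing by $b$ proves the claim.

**Case (ii).** The moderate deviation theorem [3, Theorem 3.7.1] applies to sums of bounded i.i.d. variables with mean zero and variance one. It states that $\ln\mathbb P(M^f_n\ge b)\sim-b^2/(2n)$ when $b/\sqrt n\to\infty$ and $b/n\to0$. Thus

$$\frac{bu}{cn}\asymp\sqrt\Lambda\,\exp\Big(\frac\Lambda2-(1+o(1))(1-\delta)^2\frac\Lambda2\Big)\to\infty .$$

Fix $\zeta>0$, and put $b'=(1+\zeta)b$ and $\eta=b'/n$. For every unit vector $h$,

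$$\langle I,h\rangle_\theta\le b'u+\mathbb E_\theta(M^h_n-b')_+\le b'u+\eta^{-1}e^{-\eta b'+n\psi_h(\eta)} .$$

The exponent is asymptotic to $-(1+\zeta)^2b^2/(2n)$, and $\eta^{-1}=o(b)$. So the last term is $o(bu)$. As $\zeta$ is arbitrary, $\|I\|_\theta\le(1+o(1))bu$. On the other hand, $\langle I,f\rangle_\theta\ge bu$ by the definition of $U$. Expanding $\|I-buf\|_\theta^2$ completes the proof. ∎

Fix $\delta\in(0,1)$, and let $j=1$ in case (i) and $j=2$ in case (ii). Choose $g\in\mathcal G$ with $\Gamma_j(g)\le\Gamma_j+\delta$ for which (3) is strict when $s\ne s'$. Our rule is a lottery over the following procedures.

**The test.** Stop at the first $t\le n_0$ at which some state $\theta$ has likelihood at least $e^L$ times that of every $\theta'$ with $a_{\theta'}\ne a_\theta$, and choose $a_\theta$. If there is no such $t$, stop at $n_0$ and act on the maximum likelihood estimate.

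Likelihood ratios against the true state are nonnegative martingales with mean one. By the maximal inequality, the test chooses a wrong action with probability $O(e^{-L})$. By (6), its regret is $o(\bar r)$ and its influence is $O(n_0e^{-L})=o(cL)$. The law of large numbers and the bound $n_0=O(L)$ show that its expected length is at most $(1+o(1))HL$.

**The audit of state $\theta$,** for each $\theta$ with $g_\theta\ne0$. Collect $n_0$ reports and compute the maximum likelihood estimate $\hat\theta$. If $\hat\theta\ne\theta$, choose $a_{\hat\theta}$. Otherwise, run the procedure of Lemma 3 on fresh reports, with $f_\theta=g_\theta/\|g_\theta\|_\theta$ and threshold $b_\theta$. Choose $\bar a_\theta$ on $U$ and $a_\theta$ otherwise. In case (i) we take

$$b_\theta=\frac{\sqrt{\Delta_\theta}}{2(1+\delta)\Gamma_1(g)\,c}.$$

Write $u_\theta$ and $\sigma_\theta$ for the corresponding quantities in Lemma 3.

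In any state, the event that $\hat\theta$ is wrong contributes $O(c^{10})$ to the audit's regret, and $O(c^7)$ to its influence and expected length. These terms are negligible, because $b_\theta u_\theta\ge c$ for small $c$ and $b_\theta=O(1/c)$. In state $\theta$, the first $n_0$ reports contribute $O(n_0u_\theta)=o(b_\theta u_\theta)$ to the influence. In that state, the audit therefore has regret $(1+o(1))\Delta_\theta u_\theta$ and influence $\Delta_\theta b_\theta u_\theta(f_\theta+o(1))$.

**The lottery.** Put $y=2(1+\delta)cHL$ in case (i) and $y=(1+\delta)cHL$ in case (ii). Run the audit of $\theta$ with probability

$$w_\theta=\frac{y\,\|g_\theta\|_\theta}{\Delta_\theta b_\theta u_\theta},$$

and the test with the remaining probability. By Lemma 3, $w_\theta=O(cL)$ in case (i) and $w_\theta=o(L/n)$ in case (ii). So $w_\theta\to0$ and the lottery is well defined. It consults at most $n_0+n\le N$ agents.

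By linearity, with sums taken over the states that have $g_\theta\ne0$,

$$G=y\,(g+o(1)),\qquad \mathbb ER=(1+o(1))\,y\sum_\theta\pi_\theta\frac{\|g_\theta\|_\theta}{b_\theta}+o(\bar r),$$

$$\mathbb E\tau\le(1+o(1))HL+\sum_\theta\pi_\theta w_\theta\,\mathbb E_\theta\sigma_\theta .$$

In case (i), the last sum is asymptotic to $y\sum_\theta\pi_\theta\|g_\theta\|_\theta b_\theta/\Delta_\theta=HL$. In case (ii), it is $o(L)$. In both cases $c\,\mathbb E\tau\le(1+o(1))\,y/(1+\delta)$, so (2) holds for small $c$. Condition (3) holds for small $c$ because it is strict for $g$. The rule is thus IC.

By (6), the term $c\,\mathbb E\tau/N$ is $o(\bar r)$. The loss is therefore asymptotic to

$$4(1+\delta)^2\,\Gamma_1(g)^2Hc^2L\quad\text{in case (i)},\qquad \frac{1+\delta}{1-\delta}\cdot\frac{\Gamma_2(g)HcL}{\sqrt{N\Lambda}}\quad\text{in case (ii)}.$$

Letting $\delta\to0$ proves the upper bounds. ∎

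## Appendix D. Proof of Corollary 1

Here $\Delta_\theta=1$ and $D_\theta=D$. The functions $f_\theta$ of Appendix B satisfy $\|f_\theta\|_\theta^2=\chi$. Averaging the constraints $\sum_\theta\pi_\theta g_\theta(s)\ge1$ over $s$ gives $\sum_\theta\pi_\theta\langle g_\theta,f_\theta\rangle_\theta\ge1$. Hence $\Gamma_j(g)\ge\chi^{-1/2}$ on $\mathcal G$. Equality holds for $g=f/\chi$, which lies in $\mathcal G$ by the computation in Appendix B.

Now take rules as in the statement. By Appendix C.2, $\varepsilon\sim4c^2T/\chi$. Use $t_0$, $T'$ and $m$ from that section, and put

$$z=\frac{\mu}{2c},\qquad Z'=Z_\tau-Z_{\min(\tau,t_0)} .$$

Then $|Z_\tau-Z'|\le2t_0$ and $\mathbb E(Z')^2=(1-\mu^2)m$. Expanding the square gives

$$\frac c{1-\mu^2}\,\mathbb E\big(Z'-z\mathbf 1_{\rm err}\big)^2=cm-\kappa\,\mathbb E[\mathbf 1_{\rm err}Z']+\frac{\chi\varepsilon}{4c}.$$

Since $\mathrm{sl}\ge0$, we have $\kappa\,\mathbb E[\mathbf 1_{\rm err}Z']\ge c(T'+m)-2\kappa t_0\varepsilon$. Therefore

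$$\frac{\mathbb E(Z'-z\mathbf 1_{\rm err})^2}{1-\mu^2}+T'\le(1+o(1))\,T .$$

By (7), it follows that $T'\sim T$ and $\mathbb E(Z'-z\mathbf 1_{\rm err})^2=o(T)$.

Because $z^2\varepsilon\sim(1-\mu^2)T$, the second relation has two consequences. First, $m\sim T$, so $\mathbb E\tau\sim2T$. Second, $\mathbb E[(Z'/z-1)^2\mid\mathrm{err}]\to0$. As $t_0=o(z)$, the same holds with $Z_\tau$ in place of $Z'$.

By Lemma 2(a), $\min(\tau,t_0)/T$ exceeds any fixed $1-\delta$ with probability tending to one. Its mean tends to one and $t_0\ge2T$, so $\tau/T\to1$ in probability.

Finally, a deliberate error in this model means overruling a strict majority. The remaining claim is therefore Theorem 2(iii). ∎

## Appendix E. Proof of Theorem 3

**(i)** It suffices to consider ex post efficient IC rules with $r=\mathbb ER\to0$. Note that $r>0$, since signals have full support and $\tau\le N$. Here $R=R^{\rm e}$, so Lemma 2 with $\rho=r$ gives

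$$(1-o(1))\,\Gamma_2\,cH\ln(1/r)\le\Gamma_2\,c\,\mathbb E\tau\le\Gamma_2(G)\le B\,\mathbb E[R\tau]\le Kr\ln(1/r).$$

Hence $r=\Omega(c)$.

**(ii) Lower bound.** Let $\beta=\ln(p/q)$. We have $\mathbb Ee^{-\beta\theta s_1/2}=e^{-C}$. So $\exp(Ct-\beta\theta X_t/2)$ is a martingale with mean one, and Jensen's inequality gives $C\le\beta\mu/2$.

When an ex post efficient rule errs, $\theta X_\tau\le0$, and the martingale is then at least $e^{CZ_\tau/\mu}$. Thus $\mathbb E[\mathbf 1_{\rm err}e^{CZ_\tau/\mu}]\le1$. By Jensen's inequality,

$$\mathbb E[Z_\tau\mid\mathrm{err}]\le\frac\mu C\ln\frac1\varepsilon .$$

We may assume that $\varepsilon\to0$. Then $\mathrm{sl}\ge0$ and Lemma 2(a) give

$$(1-o(1))\,\frac cD\ln\frac1\varepsilon\le c\,\mathbb E\tau\le\frac\chi C\,\varepsilon\ln\frac1\varepsilon,$$

which is the required bound.

**Upper bound.** Let $k=\lceil(\ln(1/c)+\ln\ln(1/c))/\beta\rceil$. Let $\mathsf B_n$ be the rule that stops when $|X_t|=k$ or $t=n$ and follows the majority, breaking ties by a fair coin. It is symmetric and ex post efficient. Wald's identity gives $\mathbb E\tau\le k/\mu\sim\ln(1/c)/D$.

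Let $e_n$ be the probability that $\mathsf B_n$ errs without the lead having reached $k$. Then $e_n\le e^{-Cn}$, and the total error probability is at most $e^{-\beta k}+e_n$. Every error has $Z_\tau\ge\mu\tau$, so

$$\kappa\,\mathbb E[\mathbf 1_{\rm err}Z_\tau]\ge\chi ne_n .$$

Fix $\delta\in(0,1)$ and take an even $n\sim(1-\delta)\ln(1/c)/C$. Each path with $X_n=0$ has probability $e^{-Cn}2^{-n}$. A fair walk is at zero at time $n$ with probability $\asymp n^{-1/2}$. By Hoeffding's maximal inequality, it reaches $\pm k$ by that time with probability at most $2e^{-k^2/(2n)}=o(n^{-1/2})$. Hence $e_n\ge c^{1-\delta+o(1)}$, and

$$w:=\frac{ck}{\mu\chi ne_n}\to0 .$$

Run $\mathsf B_n$ with probability $w$ and $\mathsf B_N$ otherwise. The slack is at least $w\chi ne_n-ck/\mu=0$, so the rule is IC by Theorem 1(i). Its loss is at most

$$we_n+e^{-\beta k}+e^{-CN}+\frac{ck}{\mu N}=(1+o(1))\,\frac{C\,c}{(1-\delta)\chi D}.$$

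Let $\delta\to0$. ∎

## Appendix F. Proof of Theorem 4

Let $\mu_i$ be the precision that agent $i$ buys in equilibrium, with $\mu_i=0$ if she buys nothing, and let $s_i$ be her signal. Put

$$Y_i=\frac1{1+\mu_i\theta s_i}-1,\qquad v=\mathbb E\sum_i\frac{\mu_i^2}{1-\mu_i^2},$$

with $Y_i=0$ when $\mu_i=0$.

Agent $i$ can deviate by never paying and using a fair coin in place of her signal. Relative to equilibrium play, this has likelihood ratio $1+Y_i$. The equilibrium condition therefore gives

$$\mathbb E\,c(\mu_i)\le\mathbb E[\mathbf 1_{\rm err}Y_i].$$

Listed in order of purchase, the $Y_i$ are martingale differences given $\theta$, with conditional variances $\mu_i^2/(1-\mu_i^2)$. Summing over agents and applying the Cauchy–Schwarz inequality gives $c_0v\le\sqrt{\varepsilon v}$. Hence $\varepsilon\ge c_0^2v$.

A signal of precision $\mu$ has divergence $\mu\ln\frac{1+\mu}{1-\mu}\le2\mu^2/(1-\mu^2)$ between the two states. By the chain rule, the average of the two Kullback–Leibler divergences between the laws of play in the two states is at most $2v$. Apply the data processing inequality to the action and use the joint convexity of the divergence. This shows that the same average is at least $(1-2\varepsilon)\ln\frac{1-\varepsilon}{\varepsilon}$. Combining these bounds with $\varepsilon\ge c_0^2v$ proves the theorem. ∎
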